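\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\intercal}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\detp}{\operatorname{det}_+}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}

\title[The Marginal Likelihood of PPCA in High Dimensions]{The Marginal Likelihood of Probabilistic Principal Component Analysis in High Dimensions}
\author{Claude}
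\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayesian selection of the number of principal components rests on the marginal likelihood of the probabilistic principal component analysis (PPCA) model. This integral is singular whenever a component is redundant. Singular learning theory describes it when the dimension $p$ is fixed and the sample size $n$ grows. We evaluate it when both grow. For conjugate priors we give a closed-form function of the sample eigenvalues whose ratio to the marginal likelihood tends to one as soon as $\min(n,p)\to\infty$. The ratio $p/n$ is unrestricted, the rank may be too large or too small and may grow, and the spikes may lie below, at or above the detection threshold. A corresponding result holds for Gaussian priors when $p/n$ stays below one. A second expansion covers all ranks and contains the known learning coefficients as its fixed-$p$ case. It shows that the expansion behind the singular Bayesian information criterion misses a term that can be as large as its penalty. No deterministic penalty achieves bounded error, because the remainder has Tracy--Widom fluctuations. Finally, we find the exact signal thresholds of Bayes factors.
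\end{abstract}

\maketitle

\section{Introduction}

Probabilistic principal component analysis (PPCA) \cite{TB} with $k$ principal components (PCs) is the model $\mc M_k$ in which the columns of a $p\times n$ data matrix $X$ are independent draws from
\[
 \mc N_p(0,\,WW^\T+\sigma^2I_p),\qquad W\in\R^{p\times k},\quad \sigma^2>0 .
\]
A Bayesian choice of $k$ \cite{Minka} compares the marginal likelihoods
\begin{equation}\label{eq:Z}
 Z_k=\int p(X\mid W,\sigma^2)\,\phi_k(W,\sigma^2)\dd W\dd\sigma^2 ,
\end{equation}
where $\phi_k$ is a prior density. If the true covariance matrix has $r<k$ PCs, it is a singular point of $\mc M_k$ and the usual theory of Laplace approximation does not apply. Using Watanabe's singular learning theory \cite{Wat}, Drton, McCormack and Windisch \cite[Theorem 4.1]{DMW} proved that for fixed $p$, $r\le k$ and $n\to\infty$,
\begin{equation}\label{eq:fixed}
 \log Z_k=\hat\ell_k-\lambda_{kr}\log n+O_p(1),\qquad \lambda_{kr}=\frac{pk+r(p-k+1)+2}{4},
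\end{equation}
where $\hat\ell_k$ is the maximized log-likelihood. They insert the learning coefficients $\lambda_{kr}$ into the singular Bayesian information criterion (sBIC) of \cite{DP} and, following \cite{BCF}, study the resulting rule when $p$ is proportional to $n$. In that regime nothing connects the rule to $Z_k$. They pose as an open problem the derivation of marginal likelihood expansions that allow both high dimension and singularities \cite[Section 8]{DMW}.

Existing methods reach only parts of this problem. High-dimensional Laplace expansions require a nondegenerate mode and $o(n)$ parameters \cite{KK}. The finite-sample results of \cite{WY} for singular models are one-sided bounds. Exact evidence formulas are known for deep linear networks with one output \cite{HZ}. For PPCA, Hoyle \cite{Hoyle} observed that Minka's Laplace approximation deteriorates as $p$ grows and proposed corrections on heuristic grounds. In random matrix theory, the integral over the directions of $W$ is a spherical integral. Its logarithm is known up to $o(pk)$ \cite{GM,GH,HK}. Finer results cover subcritical parameters \cite{OMH}, and the rank-one integral at low temperature, where Baik and Lee \cite{BL} found Tracy--Widom fluctuations.

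The goal of this paper is to solve the problem for PPCA. Our main result, Theorem~\ref{thm:main}, gives an explicit function $\hat Z_k$ of the sample eigenvalues such that
\[
 \log Z_k=\log\hat Z_k+o_p(1)\qquad\text{as }\min(n,p)\to\infty .
\]
This is more accurate than \eqref{eq:fixed}, although the number of parameters may far exceed $n$. The formula does not involve $r$, so Bayes factors are obtained directly, without a recursion of the kind used by the sBIC. It also comes with a finite-sample error bound that depends only on the data and the prior. Three further results describe what becomes of \eqref{eq:fixed}.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item For all $r\le k<p\le n/3$ and priors with independent entries of fixed scale, the right side of \eqref{eq:fixed} lacks the term $-\frac14(pk-r(p-k))\log p$. With this term the error is $O_p(pk)$ (Theorem~\ref{thm:allranks}).
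\item When $p/n\to c>0$, the difference $\log Z_k-\hat\ell_k$ fluctuates on the scale $n^{1/3}$. No deterministic penalty can therefore match the accuracy of \eqref{eq:fixed} (Theorem~\ref{thm:TW}).
\item Under a Gaussian prior, Bayes factors need spikes of size $c\log n$, which is twice the threshold of the sBIC. Under conjugate priors they detect bounded spikes, down to any level above the phase transition $\sqrt c$ of \cite{BBP,BS} (Theorem~\ref{thm:select}).
\end{enumerate}

The paper is organized as follows. Section~\ref{sec:geom} reduces $Z_k$ exactly to an expectation over independent Gamma and Gaussian variables. Section~\ref{sec:main} states and proves the main result. Section~\ref{sec:all} treats models of arbitrary rank. Section~\ref{sec:cons} presents the consequences for penalized criteria and for consistency, which are proved in Appendix~\ref{app}.

\section{Geometry of the PPCA Posterior}\label{sec:geom}

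Let $x_1\ge\dots\ge x_p\ge0$ be the eigenvalues of $XX^\T$, let $U$ be an orthogonal matrix of corresponding eigenvectors, and put $R=\sum_{i>k}x_i$. The true covariance matrix $\Sigma_0$ has eigenvalues $\sigma_0^2(1+\theta_j)$, with spikes $\theta_1\ge\dots\ge\theta_r>0$ and $\theta_j=0$ for $j>r$. We write $\Gamma_k$ for the multivariate Gamma function. For $\gamma>0$, the symbol $\detp(D)^{-\gamma}$ means $\det(D)^{-\gamma}$ if $D\succ0$ and zero otherwise, and $u_+^{-\gamma}$ is the scalar case. The constants $C$ and $c_0$ may change from line to line.

Any prior density can be written as
\begin{equation}\label{eq:prior}
 \phi_k(W,\sigma^2)=h(W,\sigma^2)\,(\sigma^2)^{-b-1}\det(I_k+W^\T W/\sigma^2)^{-a/2}
\end{equation}
with an integer $a\ge0$, a real number $b$ and a function $h\ge0$. We set
\[
 N=n+a-p,\qquad 2\alpha=n(p-k)+2b-k(a+p-k-1).
\]
Two choices will be used repeatedly.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
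\item \emph{Conjugate prior.} The matrix $W/\sigma$ has a matrix $t$-distribution with $\nu\in\{1,2,\dots\}$ degrees of freedom, and $\sigma^2$ has the prior $\mathrm d\sigma^2/\sigma^2$ in every model. Here $a=\nu+p+k-1$, $b=pk/2$, and $h$ is the constant $\pi^{-pk/2}\Gamma_k(a/2)/\Gamma_k((a-p)/2)$. Thus
\[
 N=n+\nu+k-1,\qquad 2\alpha=np-k(n+p+\nu-2).
\]
For large $\nu$, the entries of $W$ are approximately $\mc N(0,\sigma^2/\nu)$.
\item \emph{Gaussian prior.} The entries of $W$ are i.i.d.\ $\mc N(0,s^2)$ with $s$ fixed. The variance $\sigma^2$ is independent of $W$, with a fixed density $f$ that is bounded, positive and continuously differentiable. We take $a=0$, $b=-1$ and $h=\phi_k$. Thus
\[
 N=n-p,\qquad 2\alpha=(n-k)(p-k)+k-2.
\]
\end{enumerate}

\begin{definition}\label{def:aux}
Fix the data and suppose that $1\le k<p$, $x_k>x_{k+1}>0$, $N\ge k$ and $\alpha>0$. Under the \emph{auxiliary law} $\Pr_*$, with expectation $\E_*$, the following are independent:
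\begin{itemize}
\item a Gamma variable $\omega$ with shape $\alpha$ and rate $R/2$;
\item an $N\times k$ matrix $G_0$ with independent entries, distributed as $\mc N(0,1/x_j)$ in column $j$;
\item a matrix $B=(B_{ij})_{k<i\le p,\,j\le k}$ with independent entries $B_{ij}\sim\mc N(0,1/(x_j-x_i))$;
\item a Haar distributed $O\in\mathrm O(k)$.
\end{itemize}
Put $\Lambda=G_0^\T G_0$ and $D=\omega I_k-\Lambda-B^\T B$. When $D\succ0$, put
\[
 \sigma^2=\frac1\omega,\qquad W=\omega^{-1/2}\,U\begin{bmatrix}D^{1/2}\\B\end{bmatrix}\Lambda^{-1/2}O,\qquad\text{so that}\quad W^\T W=O^\T(\Lambda^{-1}-\sigma^2I_k)O.
\]
\end{definition}

\begin{theorem}\label{thm:exact}
In the setting of Definition~\ref{def:aux},
\begin{equation}\label{eq:exact}
 Z_k=A_k\,\E_*\big[h(W,\sigma^2)\detp(D)^{-1/2}\big],
\end{equation}
where
\begin{equation}\label{eq:A}
 A_k=\frac{\pi^{k^2/2}\,2^{Nk/2}\,\Gamma_k(N/2)\,\Gamma(\alpha)}{(2\pi)^{np/2}\,\Gamma_k(k/2)}\Big(\frac2R\Big)^{\alpha}\prod_{j\le k}x_j^{-N/2}\prod_{j\le k<i\le p}\Big(\frac{2\pi}{x_j-x_i}\Big)^{1/2}.
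\end{equation}
\end{theorem}

\begin{proof}
In \eqref{eq:Z} put $\omega=\sigma^{-2}$, $\Lambda_0=(\sigma^2I_k+W^\T W)^{-1}$ and $V=\omega^{1/2}W\Lambda_0^{1/2}$. For $\Sigma=WW^\T+\sigma^2I_p$ we have
\[
 \Sigma^{-1}=\omega I_p-VV^\T,\qquad V^\T V=\omega I_k-\Lambda_0,\qquad \det\Sigma^{-1}=\omega^{p-k}\det\Lambda_0 .
\]
For fixed $\omega$, the map $W\mapsto V$ is a bijection onto $\{V^\T V\prec\omega I_k\}$ that preserves the orthonormal factor in the polar decomposition. In polar coordinates, $\mathrm dW$ is $\det(W^\T W)^{(p-k-1)/2}\,\mathrm d(W^\T W)$ times an invariant measure on that factor \cite[Chapter 2]{Mui}. Since $W^\T W=(\omega\Lambda_0)^{-1}V^\T V$ and matrix inversion has Jacobian $\det(\Lambda_0)^{-k-1}$,
\[
 \mathrm dW=\omega^{-k(p-k-1)/2}\det(\Lambda_0)^{-(p+k+1)/2}\dd V .
\]
Also $\det(I_k+\omega W^\T W)=\omega^k/\det\Lambda_0$. Hence
\[
 Z_k=(2\pi)^{-np/2}\int h\;\omega^{\alpha-1}\det(\Lambda_0)^{(N-k-1)/2}\exp\big(-\tfrac12\tr(\Sigma^{-1}XX^\T)\big)\dd V\dd\omega .
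\]
Write $U^\T V=\left[\begin{smallmatrix}D^{1/2}\\B\end{smallmatrix}\right]O$, using the polar decomposition of the top $k\times k$ block. With $\mathrm dO$ the Haar probability measure,
\[
 \mathrm dV=\pi^{k^2/2}\,\Gamma_k(k/2)^{-1}\det(D)^{-1/2}\dd D\dd B\dd O .
\]
Now replace $D$ by $\Lambda=\omega I_k-D-B^\T B=O\Lambda_0O^\T$. This change has unit Jacobian, and it gives
\[
 \tr(\Sigma^{-1}XX^\T)=\omega R+\sum_{j\le k}x_j\Lambda_{jj}+\sum_{j\le k<i}(x_j-x_i)B_{ij}^2 .
\]
Apart from $h\detp(D)^{-1/2}$, the integrand is therefore the product of a Gamma kernel in $\omega$, a Wishart kernel in $\Lambda$ with $N$ degrees of freedom, and a Gaussian kernel in $B$. Their normalizing constants give \eqref{eq:A}.
\end{proof}

The singularities of $\mc M_k$ enter \eqref{eq:exact} only through the gaps $x_j-x_i$ and the factor $\detp(D)^{-1/2}$. The gap factors also occur in Minka's approximation \cite{Minka}. Related devices have been used to find the exponential order of spherical integrals, namely Gaussian representations in \cite{GM} and separation of the top $k\times k$ block in \cite{HK}.

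\section{Marginal Likelihood Asymptotics in High Dimensions}\label{sec:main}

The approximation is obtained by replacing the random quantities in \eqref{eq:exact} by their means. Define
\[
 \hat\omega=\frac{2\alpha}{R},\qquad \mu_j=\frac N{x_j}+\sum_{k<i\le p}\frac1{x_j-x_i},\qquad d_j=\hat\omega-\mu_j\qquad(j\le k).
\]
Then $\E_*D=\diag(d_1,\dots,d_k)$ and $d_1\ge\dots\ge d_k$. When $d_k>0$, set
\begin{equation}\label{eq:Zhat}
 \hat Z_k=\hat h\,A_k\prod_{j\le k}d_j^{-1/2}.
\end{equation}
Here $\hat h$ is the value of $h$ at $\sigma^2=1/\hat\omega$ and $W^\T W=\diag(x_j/N-1/\hat\omega)_{j\le k}$. It is well defined under both (P1) and (P2). From now on, $q=\min(n,p)$ and $Q=\max(n,p)$.

\begin{theorem}\label{thm:main}
Consider any sequence of problems with $q\to\infty$, $k\ge1$ and $K:=\max(k,r)\le q^{1/20}$. If $k<r$, assume that $\sum_j\theta_j=O(p)$. Fix $\varepsilon>0$ and suppose that one of the following holds:
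\begin{enumerate}[label=(\roman*)]
\item the prior is \textup{(P1)}, with $\nu\le(1-\varepsilon)\sqrt{np}$;
\item the prior is \textup{(P2)}, $p\le(1-\varepsilon)n$, $\sigma_0^2$ is fixed, and $\sqrt k\sum_j\theta_j=o(\sqrt n)$.
\end{enumerate}
Then $d_k>0$ with probability tending to one, and
\[
 Z_k/\hat Z_k\longrightarrow1\quad\text{in probability.}
\]
In case \textup{(i)}, $Z_k/\hat Z_k-1=O_p\big(K^5\sqrt{\log(q)/q}\,\big)$.
\end{theorem}

No separation of the spikes from each other, from zero or from the phase transition is assumed. The proof has two parts. We first bound the error for fixed data in terms of an observable quantity $\eta$, and then show that $\eta$ is small.

\subsection{A finite-sample bound}

Let
\[
 v_k=\frac N{x_k^2}+\sum_{k<i\le p}\frac1{(x_k-x_i)^2},\qquad \eta=\frac{v_k+\hat\omega^2/\alpha}{d_k^2},
\]
and write $\|\cdot\|_m$ for the $L^m$ norm under $\Pr_*$. In this subsection the data are arbitrary, all constants are universal, and we add to Definition~\ref{def:aux} the assumptions
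\begin{equation}\label{eq:std}
 \alpha\ge k,\qquad M:=N+p\le4\alpha .
\end{equation}

\begin{theorem}\label{thm:finite}
There are constants $c_1,C>0$ such that, if $d_k>0$ and $k^5\eta\le c_1$, then for any prior \eqref{eq:prior} and any number $\hat h>0$ in \eqref{eq:Zhat},
\[
 \big|Z_k/\hat Z_k-1\big|\le Ck^2\eta+C\big\|(h/\hat h-1)1_{\{D\succ0\}}\big\|_6 .
\]
\end{theorem}

Under (P1) the last term vanishes. The difficulty in the proof is that $\detp(D)^{-1/2}$ is unbounded, and the next two lemmas deal with this.

\begin{lemma}\label{lem:quad}
Let $Y=\zeta^\T T\zeta$, where $\zeta\sim\mc N_m(0,I_m)$ and $T\succeq0$, and let $u>0$.
\begin{enumerate}[label=(\alph*)]
\item We have $\E(u-Y)_+^{-3/4}\le C(\sqrt m/u)^{3/4}$.
\item If $T=T_0+T_1$ with $T_0,T_1\succeq0$, $\operatorname{rank}T_1\le k$ and $d:=u-\tr T_0>0$, then $\E(u-Y)_+^{-3/4}\le C(\sqrt k/d)^{3/4}$.
\end{enumerate}
\end{lemma}

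\begin{proof}
(a) The variable $Y$ is the product of a $\chi^2_m$ variable and an independent nonnegative factor. The density of $\log\chi_m^2$ is at most $C\sqrt m$. Hence $Y/u$ has density at most $C\sqrt m$ on $[1/2,1]$. For $t\le1/2$ this gives $\E(1-Y/u)_+^{-3/4}\le t^{-3/4}+C\sqrt m\,t^{1/4}$. Take $t=1/(2\sqrt m)$.

(b) Diagonalize $T$ and write $Y=Y_1+Y_2$, where $Y_1$ collects the $k$ largest eigenvalues. By interlacing, $\E Y_2\le\tr T_0$. Applying (a) to $Y_1$ given $Y_2$, it suffices to show that $\E(u-Y_2)_+^{-3/4}\le Cd^{-3/4}$. This is clear if $Y_2=0$. Otherwise the distribution function $F$ of $Y_2$ is continuous. It is log-concave by Pr\'ekopa's theorem, because the epigraph of a nonnegative quadratic form is convex. Jensen's inequality gives $\log F(\E Y_2)\ge\E\log F(Y_2)=-1$. For $y\ge u-d/2\ge\E Y_2+d/2$, concavity then yields $F'(y)\le(\log F)'(y)\le2/d$. The bound follows by splitting the expectation at $Y_2=u-d/2$.
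\end{proof}

\begin{lemma}\label{lem:neg}
Let $\tilde d_j=\max(d_j,\hat\omega/\sqrt M)$. Then
\[
 \big\|\detp(D)^{-1/2}\big\|_{3/2}\le(Ck)^{2k}\prod_{j\le k}\tilde d_j^{\,-1/2}.
\]
\end{lemma}

\begin{proof}
Stack $G_0$ and $B$ into one matrix $G$, so that $D=\omega I_k-G^\T G$. The columns $G_j$ are independent Gaussian vectors of length at most $M$, and $\E_*|G_j|^2=\mu_j$. Let $G_{<j}$ consist of the first $j-1$ columns, and let $D_{<j}$ be the corresponding block of $D$. If $D_{<j}\succ0$, the $j$th Cholesky pivot of $D$ is
\[
 \pi_j=\omega-G_j^\T\big(I+G_{<j}D_{<j}^{-1}G_{<j}^\T\big)G_j ,
\]
and $\detp(D)^{-3/4}=\prod_j(\pi_j)_+^{-3/4}$.

Condition on $\omega$ and $G_{<j}$. If $\tilde d_j=d_j$ and $\omega\ge\hat\omega-d_j/2$, then $\omega-\mu_j\ge\tilde d_j/2$, and we use Lemma~\ref{lem:quad}(b). Otherwise we use Lemma~\ref{lem:quad}(a), and note that in this case
\[
 \sqrt M\,\tilde d_j/\omega\le\Omega:=1+2\sqrt M\,(\hat\omega/\omega-1)_+ .
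\]
In both cases the conditional mean of $(\pi_j)_+^{-3/4}$ is at most $C(\sqrt k\,\Omega/\tilde d_j)^{3/4}$. This bound depends only on $\omega$, so we can integrate out $G_k,\dots,G_1$ in turn.

It remains to show that $\E_*\Omega^{3k/4}\le(Ck)^{3k/4}$. Write $\omega=\hat\omega\gamma/\alpha$ with $\gamma\sim\mathrm{Gamma}(\alpha,1)$. By \eqref{eq:std}, $\Omega\le1+4(\alpha/\gamma)|\gamma-\alpha|/\sqrt\alpha$. Since $\alpha\ge k$, we have $\E(\alpha/\gamma)^{6k/7}\le C^k$ and $\E(|\gamma-\alpha|/\sqrt\alpha)^{6k}\le(Ck)^{6k}$. H\"older's inequality with exponents $8/7$ and $8$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put $\bar D=\E_*D$, $\Xi=I_k-\bar D^{-1/2}D\bar D^{-1/2}$ and $J=\detp(I_k-\Xi)^{-1/2}$. By Theorem~\ref{thm:exact}, $Z_k/\hat Z_k=\E_*[(h/\hat h)J]$.

Each entry of $G^\T G$ is a Gaussian quadratic form with variance at most $2v_k$, and $\omega$ has variance $\hat\omega^2/\alpha$. By Gaussian hypercontractivity and the Gamma moment bounds, each entry of the centered matrix $\Xi$ has $L^m$ norm at most $Cm\sqrt\eta$ for $m\ge2$. Therefore $Y=\|\Xi\|_F+|\tr\Xi|$ satisfies
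\[
 \E_*Y^2\le Ck^2\eta,\qquad {\Pr}_*(Y>1/2)\le C\exp\big(-c_0/(k\sqrt\eta)\big).
\]
Lemma~\ref{lem:neg} gives $\|J\|_{3/2}\le(Ck)^{2k}$, while $1/(k\sqrt\eta)\ge k^{3/2}/\sqrt{c_1}$. If $c_1$ is small enough, it follows that
\begin{equation}\label{eq:tail}
 \|J\|_{3/2}\,{\Pr}_*(Y>1/2)^{1/6}\le Ck^2\eta\le C .
\end{equation}
On $\{Y\le1/2\}$ we have $J=1+\frac12\tr\Xi+O(Y^2)$. Since $\E_*\tr\Xi=0$ and $\E_*[1+Y;\,Y>1/2]\le6\,\E_*Y^2$, this gives $\E_*[J;\,Y\le1/2]=1+O(k^2\eta)$. The complementary event contributes $O(k^2\eta)$, by H\"older's inequality and \eqref{eq:tail}.

Finally, $J$ is bounded on $\{Y\le1/2\}$. On the complement we use \eqref{eq:tail} and H\"older's inequality with exponents $6$, $3/2$ and $6$. Together these give $\E_*|(h/\hat h-1)J|\le C\|(h/\hat h-1)1_{\{D\succ0\}}\|_6$.
\end{proof}

\subsection{Preliminary lemmas on the sample spectrum}

The quantity $\eta$ is invariant under rescaling of the data, so we take $\sigma_0=1$. Write $X=\Sigma_0^{1/2}E$, where $E$ has i.i.d.\ standard normal entries, and let $y_1\ge\dots\ge y_q$ be the squared singular values of $E$. The matrix $X^\T X-E^\T E$ is positive semidefinite of rank at most $r$. Hence
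\begin{equation}\label{eq:interlace}
 y_i\le x_i\quad(i\le q),\qquad x_i\le y_{i-r}\quad(r<i\le q).
\end{equation}

\begin{fact}\label{fact:gauss}
\textup{(a)} \cite[Theorem II.13]{DS} With probability at least $1-2e^{-t^2/2}$, every $\sqrt{y_i}$ lies within $\sqrt q+t$ of $\sqrt Q$.

\textup{(b)} \cite{DE} The $\sqrt{y_i}$ have the law of the singular values of a $q\times q$ lower bidiagonal matrix with independent entries, distributed as $\chi_Q,\dots,\chi_{Q-q+1}$ on the diagonal and as $\chi_{q-1},\dots,\chi_1$ below it.
\end{fact}

We use the notation
\[
 \beta=Q-q,\qquad w=\sqrt{np},\qquad x_+=(\sqrt n+\sqrt p)^2,\qquad\vartheta=\frac w{x_+}.
\]
Put $\delta=C_0\sqrt{\log(q)/q}$ for a large constant $C_0$, and $z_m=x_++m\delta w$. Then $Q\le x_+\le4Q$ and $q/4\le w\vartheta\le q$. In particular,
\begin{equation}\label{eq:scales}
 \frac1{\delta w}\le4\delta\vartheta,\qquad\frac1Q\le\frac{16\vartheta^2}q .
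\end{equation}
For an index $K<q$ and $z>x_{K+1}$, define
\[
 g(z)=\sum_{K<i\le q}\frac1{z-x_i},\qquad S(z)=g(z)+\frac{\beta-1}{2z}-\frac12 .
\]
Both functions are decreasing. The first lemma locates them just above the edge $x_+$, for every aspect ratio. It uses the comparison with Laguerre zeros of Dette and Imhof \cite{DI}.

\begin{lemma}\label{lem:edge}
Let $q$ be large and $r\le K\le\delta^{-1/2}$. With probability at least $1-1/q$, we have $x_{K+1}\le y_1\le z_1$ and
\begin{equation}\label{eq:edge}
 g(z)=\frac{q+w}{x_+}+O(\sqrt\delta\,\vartheta)\qquad\text{for all }z\in[z_3,z_6].
\end{equation}
If $x_{K+1}\le z_1$ and \eqref{eq:edge} hold, then $|S|\le C\sqrt\delta\,\vartheta$ on $[z_3,z_6]$ and $|S'|\le C\delta\vartheta^2$ on $[z_5,\infty)$.
\end{lemma}

\begin{proof}
Replace each $\chi_m$ in Fact~\ref{fact:gauss}(b) by $\sqrt m$, and call the resulting matrix $\bar B$. In reversed order, $\bar B^\T\bar B$ has diagonal entries $\beta+2l+1$ and off-diagonal entries $\sqrt{l(l+\beta)}$. This is the Jacobi matrix of the Laguerre polynomials with parameter $\beta$. Its eigenvalues $\xi_1>\dots>\xi_q>0$ are thus the zeros of $L=L_q^{(\beta)}$, and $\xi_1\le\|\bar B\|_{\rm op}^2\le x_+$. With probability at least $1-1/q$, the replacement changes every entry by at most $C\sqrt{\log q}$. Weyl's inequality then gives $|y_i-\xi_i|\le\delta w$ for all $i$.

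Let $g_0=L'/L=\sum_i(z-\xi_i)^{-1}$ and $u=g_0-(z-\beta)/(2z)$. The Laguerre equation $zL''+(\beta+1-z)L'+qL=0$ can be rewritten as
\[
 u^2=\frac{(z-x_+)(z-x_++4w)}{4z^2}-g_0'-\frac{g_0}z .
\]
For $z\in[z_2,z_7]$ we have $-g_0'\le g_0/(\delta w)$ and $(z-\beta)/(2z)=(q+w)/x_++O(\delta\vartheta)=O(\vartheta)$. With \eqref{eq:scales}, this gives $u^2\le C\delta\vartheta^2+C\delta\vartheta|u|$, so $|u|\le C\sqrt\delta\,\vartheta$. Thus $g_0$ satisfies \eqref{eq:edge} on $[z_2,z_7]$. By \eqref{eq:interlace},
\[
 g_0(z+\delta w)-\frac K{\delta w}\le g(z)\le g_0(z-\delta w)\qquad(z\in[z_3,z_6]).
\]
This proves \eqref{eq:edge}, since $K/(\delta w)\le4\sqrt\delta\,\vartheta$.

The bound on $S$ follows from $2(q+w)+\beta=x_+$. For $z\ge z_5$, we have $|S'(z)|\le g(z_5)/(\delta w)+C/Q$, and we apply \eqref{eq:scales}.
\end{proof}

The next lemma is an integration by parts of Stein--Haff type \cite{Haff}. Scalar functions act on symmetric matrices through their eigenvalues, which preserves Lipschitz constants in the Frobenius norm.

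\begin{lemma}\label{lem:score}
Let $1\le K<q$. There are a $\sigma$-field $\mc G$ that determines $x_{K+1},\dots,x_q$, a $\mc G$-measurable matrix $P\succeq0$, and a symmetric $K\times K$ matrix $H$ with eigenvalues $x_1,\dots,x_K$, such that $\mc S=S(H)+P$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every $\mc G$-measurable bounded Lipschitz map $F$ from the symmetric matrices to themselves, $\big|\E[\langle F(H),\mc S\rangle\mid\mc G]\big|\le K^2\Lip(F)$.
\item For every bounded Lipschitz function $\psi\ge0$, $\E\big[\sum_{j\le K}\psi(x_j)S(x_j)\mid\mc G\big]\le K^2\Lip(\psi)$.
\item For $k<K$, $\E\big[\sum_{j\le k<i\le K}(x_j-x_i)^{-1}\mid\mc G\big]\le\sqrt K\,\E[\|\mc S\|_F\mid\mc G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Jacobian of the singular value decomposition, the positive eigenvalues of $XX^\T$ and their eigenvectors $u_j$ have joint density proportional to
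\[
 \prod_{j\le q}x_j^{(\beta-1)/2}\exp\big(-\tfrac12x_ju_j^\T\Sigma_0^{-1}u_j\big)\prod_{j<i\le q}(x_j-x_i),
\]
with respect to Lebesgue measure and the invariant measure on orthonormal frames. Let $U_0$ be a uniformly random orthonormal basis of the span of $u_1,\dots,u_K$. Let $\mc G$ be generated by $U_0$ and the pairs $(x_i,u_i)$ with $K<i\le q$, and put $H=U_0^\T XX^\T U_0$. The Vandermonde factor in $x_1,\dots,x_K$ is the Jacobian of the eigendecomposition of $H$. So, given $\mc G$, the matrix $H$ has Lebesgue density
\[
 \rho(H)\propto\det(H)^{(\beta-1)/2}\exp\big(-\tfrac12\tr(HU_0^\T\Sigma_0^{-1}U_0)\big)\prod_{K<i\le q}\det(H-x_iI_K)
\]
on $\{H\succ x_{K+1}I_K\}$. Hence $\nabla\log\rho=S(H)+P$ with $P=\frac12(I_K-U_0^\T\Sigma_0^{-1}U_0)\succeq0$.

The density vanishes on the boundary and decays exponentially. Therefore $\E[\langle F,\mc S\rangle\mid\mc G]=-\E[\operatorname{div}F\mid\mc G]$, which gives (a). Taking $F=\psi(H)$ and using $\tr(\psi(H)P)\ge0$ gives (b).

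For (c), return to eigenvalue coordinates and integrate by parts along the direction that translates $x_1,\dots,x_k$ together. The only boundary crossed is $x_k=x_{k+1}$, where the density vanishes. With $\Pi$ the projection on the top $k$ eigenvectors of $H$, we obtain
\[
 \E\Big[\sum_{j\le k<i\le K}(x_j-x_i)^{-1}+\tr(\Pi\mc S)\Bigm|\mc G\Big]=0 .
\]
The Cauchy--Schwarz inequality gives (c).
\end{proof}

The function $S$ cannot be very negative below the edge, and by Lemma~\ref{lem:score}(b) it is not large on average. These two facts control the small gaps without any local analysis of the spiked model.

\begin{lemma}\label{lem:gaps}
Let $q\to\infty$ and $K=\max(k,r)\le q^{1/20}$. Put $x_*=\min(x_k,z_5)$, $\Delta=\sum_{k<i\le K}(x_k-x_i)^{-1}$ and $\epsilon_q=K^{3/2}\sqrt\delta$. Then
\[
 0\le S(x_*)-S(z_5)=O_p(\epsilon_q\vartheta),\qquad\Delta=O_p(\epsilon_q\vartheta).
\]
\end{lemma}

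\begin{proof}
Condition on $\mc G$, and work on the $\mc G$-measurable event that $x_{K+1}\le z_1$ and \eqref{eq:edge} hold. Put $\tau=K\sqrt\delta\,\vartheta$. Split $\mc S=\mc S_1+\mc S_2$, where
\[
 \mc S_1=S(H)-S(\max(H,z_5))\succeq0,\qquad\mc S_2=S(\max(H,z_5))+P .
\]
Let $\psi$ equal one up to $z_5$, vanish beyond $z_6$, and be linear in between. By Lemma~\ref{lem:edge}, $\tr\mc S_1\le\sum_{j\le K}\psi(x_j)S(x_j)+C\tau$. Lemma~\ref{lem:score}(b) and \eqref{eq:scales} now give
\[
 \E[\tr\mc S_1\mid\mc G]\le K^2/(\delta w)+C\tau\le C\tau .
\]
Since $S(x_*)-S(z_5)\le\tr\mc S_1$, the first claim follows.

By Lemma~\ref{lem:edge}, $\mc S_2$ is a Lipschitz function of $H$ with constant $C\delta\vartheta^2$. Take $F=\mc S_2/\max(\tau,\|\mc S_2\|_F)$. This map satisfies
\[
 \|F\|_F\le1,\qquad\Lip(F)\le C\delta\vartheta^2/\tau,\qquad\langle F,\mc S_2\rangle\ge\|\mc S_2\|_F-\tau .
\]
Lemma~\ref{lem:score}(a) yields
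\[
 \E[\|\mc S_2\|_F\mid\mc G]\le\tau+CK^2\delta\vartheta^2/\tau+\E[\tr\mc S_1\mid\mc G]\le C\tau .
\]
Thus $\E[\|\mc S\|_F\mid\mc G]\le C\tau$, and Lemma~\ref{lem:score}(c) proves the second claim.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescaling the data leaves $Z_k/\hat Z_k$ unchanged under (P1), and only changes $s$ and $f$ under (P2). So let $\sigma_0=1$. For large $q$, the conditions of Definition~\ref{def:aux} and \eqref{eq:std} hold almost surely. We work on the event of Lemma~\ref{lem:edge}, and note that $\epsilon_q\to0$.

\textbf{Step 1: the sums $\mu_k$ and $v_k$.} Let
\[
 \mu(z)=\frac Nz+\sum_{K<i\le p}\frac1{z-x_i}=\frac{N+p-q}z+g(z),
\]
so that $\mu_k=\mu(x_k)+\Delta$. By \eqref{eq:edge},
\begin{equation}\label{eq:dstar}
 \mu(z_5)=1-d_*+O(\sqrt\delta\,\vartheta),\qquad d_*=\frac{w+n-N}{x_+}.
\end{equation}
In both cases (i) and (ii), $d_*\ge\min(\varepsilon,1)\vartheta/2$ for large $q$. Because $(z-x_i)^{-2}\ge z^{-2}$,
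\[
 -S'(z)\ge\frac12\sum_{K<i\le q}\frac1{(z-x_i)^2}+\frac{Q-K-1}{2z^2}.
\]
As $N+p-q\le3Q$, it follows that $-\mu'\le-CS'$. Lemma~\ref{lem:gaps} therefore gives
\begin{equation}\label{eq:mu}
 0\le\mu(x_*)-\mu(z_5)=O_p(\epsilon_q\vartheta).
\end{equation}
View $\mu(z)$ as a sum of $N+p-K$ positive decreasing terms. Then $-\mu'(z)$ is the sum of their squares. Comparing each term at $x_*$ with its value at $z_5$ yields
\begin{equation}\label{eq:v}
 v_k\le\Delta^2-\mu'(x_*)\le\Delta^2-2\mu'(z_5)+2\big(\mu(x_*)-\mu(z_5)\big)^2=O_p(\epsilon_q^2\vartheta^2).
\end{equation}

\textbf{Step 2: the noise level.} By Fact~\ref{fact:gauss}(a), both $y_1$ and $y_q$ equal $Q+O_p(w)$. Also $\sum_iy_i=np+O_p(w)$. By \eqref{eq:interlace}, the sum $\sum_{i>K}x_i$ lies between $\sum_iy_i-Ky_1$ and $\sum_iy_i-Ky_q$. Put $R_+=\sum_{k<i\le K}(x_i-z_5)_+$. Then
\[
 R=np-kQ+R_++O_p(Kw),\qquad 2\alpha=np-kQ+O(Kw).
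\]
Consequently,
\begin{equation}\label{eq:omega}
 1/\hat\omega=t+O_p(K/w),\qquad t=1+R_+/(2\alpha).
\end{equation}
If $k\ge r$, then $t=1$. If $k<r$, then $R_+\le\sum_i(x_i-y_i)=O_p(n\sum_j\theta_j)=O_p(np)$, so $t=O_p(1)$. Moreover $R_+\le K(x_k-z_5)_+$ and $Kz_5\le2\alpha$, so $t\le\max(1,x_k/z_5)$. The function $z\mu(z)$ is decreasing, and hence $\mu(x_k)\le\mu(x_*)/t$.

\textbf{Step 3: the size of $\eta$.} Combining the first two steps and using $K/w\le4K\vartheta/q$, we find
\[
 d_k=\hat\omega-\mu(x_k)-\Delta\ge\frac{d_*}t-O_p(\epsilon_q\vartheta).
\]
Thus $d_k>0$ with probability tending to one, and $1/d_k=O_p(1/\vartheta)$. Since $\hat\omega^2/\alpha=O_p(\vartheta^2/q^2)$, the bound \eqref{eq:v} gives $\eta=O_p(K^3\delta)$. As $K^8\delta\to0$, Theorem~\ref{thm:finite} applies and proves case (i).

\textbf{Step 4: the Gaussian prior.} In case (ii), let $\hat\Lambda=\E_*\Lambda=N\diag(1/x_j)$ and $L=1+\tr\hat\Lambda^{-1}$. We have $x_j\le(1+\theta_j)y_1$ and $N\ge\varepsilon n$. So $L=O_p(k+\sum_j\theta_j)$, and $L\sqrt{k/N}\to0$ in probability. By \eqref{eq:omega} we may assume that $\hat\omega$ lies in a compact subset of $(0,\infty)$. Put
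\[
 \varrho=\max\big(\|\hat\Lambda^{-1/2}\Lambda\hat\Lambda^{-1/2}-I_k\|_{\rm op},\ |\omega/\hat\omega-1|\big).
\]
Fact~\ref{fact:gauss}(a) and the Gamma tail bound give $\Pr_*(\varrho>u)\le C\exp(Ck-c_0Nu^2)$ for $u\le1/2$. On $\{D\succ0\}$, the function $h$ is proportional to $f(1/\omega)\exp\big(-(\tr\Lambda^{-1}-k/\omega)/(2s^2)\big)$, and the exponent is nonpositive. Also $k/\hat\omega\le L$, because $d_k>0$. Hence $h/\hat h\le Ce^{CL}$ on this event, and $|\log(h/\hat h)|\le CL\varrho$ if in addition $\varrho\le1/2$. It follows that $\|(h/\hat h-1)1_{\{D\succ0\}}\|_6\to0$ in probability, which completes the proof.
\end{proof}

\begin{remark}
The proof explains why a plug-in formula works at a singular point. For a redundant component $j>r$, it gives $d_j=d_*+o_p(\vartheta)$. So the posterior keeps $W$ away from the matrices of lower rank, by aligning the redundant directions with the leading noise eigenvectors. This is the condensation known from the spherical spin glass at low temperature \cite{BL}. The restriction on $\nu$ marks the end of this phase. If $\nu/\sqrt{np}$ tends to a limit larger than one and $k>r$, the same estimates give $d_k<0$ with probability tending to one, and \eqref{eq:Zhat} is undefined.
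\end{remark}

\section{Learning Coefficients for Arbitrary Rank}\label{sec:all}

The representation \eqref{eq:exact} also handles ranks comparable to $p$ and general priors, with an error of the order of the number of parameters.

\begin{theorem}\label{thm:allranks}
Let $n\to\infty$, and let $p,k,r$ vary arbitrarily subject to $0\le r\le k<p\le n/3$ and $k\ge1$. Let $\sigma_0^2$ be fixed, and let $\theta_1,\dots,\theta_r$ lie in a fixed compact subset of $(0,\infty)$. Suppose that there is a scale $s=s_n>0$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $s^{pk}\phi_k\le e^{Cpk}$ everywhere;
\item for each $L$, $s^{pk}\phi_k\ge e^{-C_Lpk}$ whenever $\|W\|_{\rm op}\le L$ and $1/L\le\sigma^2\le L$.
\end{enumerate}
Then
\begin{equation}\label{eq:allranks}
 \log Z_k=\hat\ell_k-\lambda_{kr}\log n-\frac{pk-r(p-k)}4\log p-pk\log s+O_p(pk).
\end{equation}
\end{theorem}

The conditions hold with $s=1$ if the entries of $W$ and the variance $\sigma^2$ are independent, with fixed densities that are bounded, continuous and positive. They also hold for $\mc N(0,s^2)$ entries with any $s^2\ge1/p$. For fixed $p$, every bounded, continuous and positive prior qualifies, and \eqref{eq:allranks} becomes \eqref{eq:fixed}.

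\begin{corollary}
In Theorem~\ref{thm:allranks}, let $s$ be fixed and $k\ge2r$. Then $\log Z_k-\hat\ell_k$ equals $-\lambda_{kr}\log n\,(1+o_p(1))$ if and only if $\log p/\log n\to0$.
\end{corollary}

Indeed, both $\lambda_{kr}$ and $pk-r(p-k)$ are then of exact order $pk$.

\begin{proof}[Proof of Theorem~\ref{thm:allranks}]
Take $\sigma_0=1$, and use $a=0$, $b=-1$ and $h=\phi_k$ in \eqref{eq:prior}. The values of $N$ and $\alpha$ are those in (P2), and \eqref{eq:std} holds. Put
\[
 c_n=p/n,\qquad\alpha_0=n(p-k)/2,\qquad\bar t=R/(2\alpha_0).
\]
Then $1-c_n\le\alpha/\alpha_0\le1$ and $\alpha_0-\alpha=O(pk)$. We have $(1+\theta_j)y_p\le x_j\le(1+\theta_j)y_1$ for all $j$. By Fact~\ref{fact:gauss}(a), on an event of probability arbitrarily close to one,
\begin{equation}\label{eq:event}
 x_j\ge c_0n,\qquad|x_j/n-1-\theta_j|\le C\sqrt{c_n}\qquad(1\le j\le p).
\end{equation}
Below, constants may depend on this event.

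\textbf{Step 1: the gaps.} Choose $C'$ such that $x_{k+1}\le n+(C'-1)w$ on \eqref{eq:event}. Apply Lemma~\ref{lem:score}(b) with $K=k$. Take $\psi$ equal to one up to $n+C'w$, zero beyond $n+(C'+1)w$, and linear in between. On the support of $\psi$ we have $\frac12-\frac{\beta-1}{2z}\le Cw/n$. Therefore $\E\sum_{j\le k}\psi(x_j)g(x_j)\le k^2/w+Ckw/n$. If $x_j>n+C'w$, then $x_j-x_i\ge w$ for all $i>k$. Hence, after shrinking the event slightly,
\begin{equation}\label{eq:gapsum}
 \sum_{j\le k<i}\frac w{x_j-x_i}\le Cpk .
\end{equation}
All gaps are at most $Cn$, and those with $j>r$ are at most $Cw$. If $c_n$ is below a small constant, the gaps with $j\le r$ are at least $c_0n$. Otherwise $\log n=\log w+O(1)$. Using $\log u\ge-1/u$ and \eqref{eq:gapsum} for the remaining lower bounds, we obtain
\begin{equation}\label{eq:loggaps}
 \sum_{j\le k<i}\log(x_j-x_i)=r(p-k)\log n+(k-r)(p-k)\log w+O(pk).
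\end{equation}

\textbf{Step 2: the constant $A_k$.} Stirling's formula and \eqref{eq:event} give, each with error $O(pk)$,
\begin{align*}
 \log\big(\Gamma(\alpha)(2/R)^\alpha\big)&\approx-\alpha_0(\log\bar t+1)-\tfrac12\log n,\\
 \log\Big(2^{Nk/2}\Gamma_k(N/2)\prod_{j\le k}x_j^{-N/2}\Big)&\approx-\frac n2\sum_{j\le k}\Big(\log\frac{x_j}n+1\Big)-\frac{k(k+1)}4\log n,\\
 \log\big(\pi^{k^2/2}/\Gamma_k(k/2)\big)&\approx-\frac{k^2}4\log p .
\end{align*}
The last line uses $k^2\log(p/k)\le pk$. By \cite{TB},
\begin{equation}\label{eq:mle}
 \hat\ell_k=-\frac n2\sum_{j\le k}\log\frac{x_j}n-\alpha_0\log\bar t-\frac{np}2(\log2\pi+1).
\end{equation}
Therefore
\begin{equation}\label{eq:logA}
 \log A_k=\hat\ell_k-\frac{k(k+1)+2}4\log n-\frac{k^2}4\log p-\frac12\sum_{j\le k<i}\log(x_j-x_i)+O(pk).
\end{equation}

\textbf{Step 3: the expectation.} We claim that
\begin{equation}\label{eq:claim}
 \E_*\big[\phi_k\detp(D)^{-1/2}\big]=s^{-pk}\,c_n^{-(k-r)/4}\,e^{O(pk)} .
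\end{equation}
For the upper bound, apply Lemma~\ref{lem:neg} with $M=n$. For all $j$, $\tilde d_j\ge c_0/\sqrt n=c_0\sqrt{c_n/p}$. For $j\le r$ and $c_n$ below a small constant, \eqref{eq:event} gives $d_j\ge\theta_j/(1+\theta_j)-C\sqrt{c_n}\ge c_0$. So $\tilde d_j\ge c_0/\sqrt p$ for $j\le r$, whatever the value of $c_n$. As $(Ck)^{2k}p^{k/4}=e^{O(pk)}$, the upper bound follows from (i).

For the lower bound we change the measure. Write $\Lambda=\diag(x_j)^{-1/2}\,Y\diag(x_j)^{-1/2}$, where $Y$ is a standard Wishart matrix with $N\ge2k$ degrees of freedom. By Fact~\ref{fact:gauss}(a), there is a constant $C_1\ge1$ such that, for $u=1+C_1\sqrt{c_n}$, the spectrum of $Y/N$ lies in $[u^{-1},u]$ with probability at least $1/2$. Define a law $\Pr'$ by multiplying $Y$ by $u^{-2}$ and giving $B_{ij}$ the variance $\min\big(1/(x_j-x_i),\,c_2/w\big)$, where $c_2$ is a small constant. Its Kullback--Leibler divergence from $\Pr_*$ satisfies
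\[
 \mathrm{KL}\le CNkc_n+\sum_{j\le k<i}\frac w{c_2(x_j-x_i)}\le Cpk .
\]
Adding independent noise to equalize the variances shows that $\|B\|_{\rm op}$ has mean at most $2\sqrt{c_2p/w}$ under $\Pr'$. Also $\alpha\ge n/3$. Hence the event
\[
 \mc A=\big\{u^{-3}I_k\preceq Y/N\preceq u^{-1}I_k,\quad\|B\|_{\rm op}^2\le16c_2\sqrt{c_n},\quad1\le\omega/\hat\omega\le1+\sqrt{c_n}\big\}
\]
has $\Pr'(\mc A)\ge c_0$. The entropy inequality gives $\Pr_*(\mc A)\ge\exp\big(-(\mathrm{KL}+\log2)/c_0\big)\ge e^{-Cpk}$.

We have $N/x_k\le(1-c_n)/\bar t\le\hat\omega$. On $\mc A$, therefore, $\Lambda\preceq(\hat\omega/u)I_k$, and $D\succ0$ if $c_2$ is small enough. By \eqref{eq:event}, $D_{jj}\le\omega-\Lambda_{jj}$ is at most $C$ for all $j$, and at most $C\sqrt{c_n}$ for $j>r$. Hadamard's inequality gives $\det D\le C^kc_n^{(k-r)/2}$. Finally, $\|W\|_{\rm op}^2\le\|\Lambda^{-1}\|_{\rm op}\le C$ and $1/C\le\sigma^2\le C$ on $\mc A$. Condition (ii) now gives the lower bound in \eqref{eq:claim}.

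\textbf{Step 4: collecting terms.} Insert \eqref{eq:loggaps}, \eqref{eq:logA} and \eqref{eq:claim} into \eqref{eq:exact}. The coefficient of $-\log n$ is
\[
 \frac{k(k+1)+2}4+\frac{r(p-k)}2+\frac{(k-r)(p-k-1)}4=\lambda_{kr}.
\]
The coefficient of $-\log p$ is $\frac14\big(pk-r(p-k)+k-r\big)$. Since $(k-r)\log p=O(pk)$, this proves \eqref{eq:allranks}.
\end{proof}

\section{High-Dimensional Fluctuations and Consistency}\label{sec:cons}

In this section $p/n\to c\in(0,\infty)$, while $\sigma_0^2$, $r$ and the candidate ranks are fixed. Under (P1) we assume that $\nu/n\to\kappa\in[0,\sqrt c)$. Under (P2) we assume that $c<1$, and we set $\kappa=-c$. In both cases $(N-n)/n\to\kappa$.

The first result shows that the error in Theorem~\ref{thm:allranks} cannot be reduced to $O_p(1)$ by adding deterministic terms.

\begin{theorem}\label{thm:TW}
Let $r=0$ and $k\ge1$. There are nonrandom numbers $a_n$ such that
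\[
 \frac{\log Z_k-\hat\ell_k-a_n}{n^{1/3}}\ \longrightarrow\ -\frac{\kappa+c+\sqrt c}{2\,c^{1/6}(1+\sqrt c)^{2/3}}\sum_{j=1}^k\mathfrak a_j
\]
in distribution, where $\mathfrak a_1>\mathfrak a_2>\cdots$ are the points of the $\mathrm{Airy}_1$ process. For $k=1$ the limit is a nonzero multiple of a Tracy--Widom variable.
\end{theorem}

Thus no criterion of the form $\hat\ell_k$ minus a deterministic penalty approximates $\log Z_k$ within $o_p(n^{1/3})$. This remains so if the penalty depends on the prior and on the true distribution.

We next give equal prior probability to $\mc M_0,\dots,\mc M_{\bar k}$, where $\bar k\ge r$ is fixed, and determine where the posterior concentrates. For $0\le\kappa<\sqrt c$, define
\[
 \Psi(\theta)=\frac12\int_\kappa^\theta\frac{(u-\kappa)(u^2-c)}{u(1+u)(u+c)}\dd u .
\]
We have $\Psi(\sqrt c)<0$, and $\Psi$ increases to infinity on $[\sqrt c,\infty)$. Let $\theta_*$ be its unique zero in that interval. By continuity, $\theta_*\to\sqrt c$ as $\kappa\uparrow\sqrt c$.

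\begin{theorem}\label{thm:select}
\begin{enumerate}[label=(\roman*)]
\item Under \textup{(P1)} with fixed spikes, for $1\le k\le\bar k$,
\[
 \frac1n\log\frac{Z_k}{Z_{k-1}}=\Psi\big(\max(\theta_k,\sqrt c)\big)+o_p(1).
\]
If no spike equals $\theta_*$, the posterior concentrates on the rank $\#\{j:\theta_j>\theta_*\}$.
\item Under \textup{(P2)} with $\theta_1=O(\log n)$, for $1\le k\le\bar k$,
\[
 \frac1{n\log n}\log\frac{Z_k}{Z_{k-1}}=\frac12\Big(\frac{\theta_k}{\log n}-c\Big)+o_p(1).
\]
If $r\ge1$ and $\theta_r/\log n\to\gamma$, the posterior probability of $\mc M_r$ tends to one when $\gamma>c$, and to zero when $\gamma<c$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \cite[Theorems 6.1 and 6.2]{DMW}, the BIC has threshold $\gamma=c$ and the sBIC has threshold $\gamma=c/2$. For $c/2<\gamma<c$, the sBIC selects the true model while the posterior under (P2) rejects it. The gain of the sBIC is real, but it does not come from a closer approximation of that posterior. Both criteria need diverging spikes. In contrast, for any $\theta_0>\sqrt c$, maximizing $\hat Z_k$ under (P1) with $\kappa$ close enough to $\sqrt c$ is consistent whenever $\theta_r\ge\theta_0$. Sequential tests are known to reach the threshold $\sqrt c$ \cite{KN}. Theorem~\ref{thm:select} shows that Bayes factors come arbitrarily close to it.
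\end{remark}

\section{Conclusion and Future Directions}

We have evaluated the PPCA marginal likelihood in high dimensions, at singular and regular points alike. For ranks up to a small power of $\min(n,p)$ the relative error vanishes. For all ranks and $p\le n/3$ the logarithmic error is of the order of the number of parameters. The learning coefficient still gives the coefficient of $\log n$, but terms in $\log p$ and the fluctuations of the extreme eigenvalues now matter as well.

Several questions are not settled here. The exponent $1/20$ in Theorem~\ref{thm:main} has not been optimized, and we have not identified the term of order $pk$ when $k$ is proportional to $p$. Conjugate priors with $\nu\ge\sqrt{np}$ need a different approximation. Factor analysis and the partitioned noise models of \cite{DMW} reduce to \eqref{eq:exact} once the ratios of the noise variances are fixed, but the integration over those ratios remains to be carried out.

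\appendix

\section{Proofs for Section~\ref{sec:cons}}\label{app}

We take $\sigma_0=1$ and keep the notation of Section~\ref{sec:main}. Theorem~\ref{thm:main} applies in all cases below, and $\vartheta$ is of order one. Steps 2 and 3 of its proof show that $\mu_j=O_p(1)$ and $\log d_j=O_p(1)$ for $j\le k$.

\begin{fact}\label{fact:limits}
Let $p/n\to c\in(0,\infty)$.
\begin{enumerate}[label=(\alph*)]
\item \cite{Sosh} If $r=0$, the variables $w^{1/3}x_+^{-2/3}(x_j-x_+)$, $j\le k$, converge jointly in distribution to $\mathfrak a_1,\dots,\mathfrak a_k$.
\item \cite{BS} For fixed spikes and fixed $j$, we have $x_j/n\to t(\max(\theta_j,\sqrt c))$ in probability, where $t(\theta)=(1+\theta)(1+c/\theta)$. The empirical distribution of the $x_i/n$ converges to the Mar\v cenko--Pastur law $F_c$, which satisfies $\int(t(\theta)-u)^{-1}\dd F_c(u)=1/(\theta+c)$ for $\theta\ge\sqrt c$.
\end{enumerate}
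\end{fact}

\subsection{Proof of Theorem~\ref{thm:TW}}

Here $K=k$. We have $n(p-k)/2-\alpha=O(n)$ and $\log(R/np)=O_p(1/n)$. Also $\log\hat h$ is deterministic up to $O_p(1)$. Comparing \eqref{eq:Zhat} with \eqref{eq:mle} therefore gives
\[
 \log Z_k-\hat\ell_k=a_n'-\frac12\sum_{j\le k}\Phi(x_j)+O_p(1),
\]
where $a_n'$ is nonrandom and
\[
 \Phi(z)=(N-n+p-q)\log z+\sum_{k<i\le q}\log(z-x_i).
\]
By Fact~\ref{fact:limits}(a), $0\le z_5-x_j=O_p(\delta n)$ with probability tending to one. Since $\Phi'(z)=\mu(z)-n/z$, the estimates \eqref{eq:dstar} and \eqref{eq:mu} show that, uniformly on $[x_k,z_5]$,
\[
 \Phi'(z)=\gamma_n+O_p(\sqrt\delta),\qquad\gamma_n=\frac{N-n+p+w}{x_+}.
\]
Hence $\Phi(x_j)=\Phi(z_5)+\gamma_n(x_j-z_5)+O_p(\delta^{3/2}n)$, and $\delta^{3/2}n=o(n^{1/3})$.

It remains to show that $\Phi(z_5)$ concentrates. Up to a nonrandom term and an error $O_p(\log n)$, it equals
\[
 F(E)=\sum_{i\le q}\log\max(z_5-y_i,\delta w).
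\]
This is a Lipschitz function of $E$, and $|\nabla F|^2=\sum_{y_i<z_4}4y_i(z_5-y_i)^{-2}$ almost everywhere. The sum is always at most $C\delta^{-2}$. On the event in the proof of Lemma~\ref{lem:edge}, which has probability at least $1-1/q$, it is at most $Cn\,g_0(z_4)/(\delta w)\le Cn\delta$. The Gaussian Poincar\'e inequality gives
\[
 \operatorname{Var}F\le Cn\delta+C\delta^{-2}/q=o(n^{2/3}).
\]
Thus, for a nonrandom $a_n$,
\[
 \log Z_k-\hat\ell_k=a_n-\frac{\gamma_n}2\sum_{j\le k}(x_j-x_+)+o_p(n^{1/3}).
\]
The result follows from Fact~\ref{fact:limits}(a). \qed

\subsection{Proof of Theorem~\ref{thm:select}}

In both cases $R_+=O_p(n\log n)$, so \eqref{eq:omega} gives $\hat\omega=1+O_p(\log(n)/n)$. By Stirling's formula,
\[
 \log\big(\Gamma(\alpha)(2/R)^\alpha\big)=\alpha\log\hat\omega-\alpha+O(\log n)=-R/2+O_p(\log^2n).
\]
In the same way, the one-dimensional integral $Z_0$ satisfies $\log Z_0=-\frac{np}2\log2\pi-\frac12\sum_ix_i+O_p(\log^2n)$. Theorem~\ref{thm:main} now yields
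\begin{equation}\label{eq:BF}
 \log\frac{Z_k}{Z_0}=\log\hat h+\frac12\sum_{j\le k}\Big(x_j+N\log\frac N{x_j}-N-\sum_{k<i\le p}\log\frac{x_j-x_i}{2\pi}\Big)+O_p(\log^2n).
\end{equation}

(i) Under (P1), Stirling's formula gives
\[
 \log\hat h=\frac k2\big((\nu+p)\log(\nu+p)-\nu\log\nu-p\log2\pi-p\big)+O(\log n).
\]
Fix $j\le k$, and put $\theta=\max(\theta_j,\sqrt c)$ and $t=t(\theta)$. We have $\frac1n\sum_{i>k}n/(x_j-x_i)\le\mu_j=O_p(1)$, which makes the logarithm uniformly integrable near zero. Fact~\ref{fact:limits}(b) therefore gives
\[
 \frac1n\sum_{k<i\le p}\log\frac{x_j-x_i}n\longrightarrow c\int\log(t-u)\dd F_c(u)=\frac c\theta+\log\theta+(c-1)\log(\theta+c).
\]
The last equality follows by differentiating in $\theta$ and comparing the two sides as $\theta\to\infty$. After division by $n$, the contribution of index $j$ to \eqref{eq:BF} converges to
\[
 \frac12\Big(\theta-\kappa+\kappa\log\frac\theta\kappa-(1+\kappa)\log\frac{1+\theta}{1+\kappa}-(\kappa+c)\log\frac{\theta+c}{\kappa+c}\Big),
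\]
where $\kappa\log(\theta/\kappa)=0$ if $\kappa=0$. This expression vanishes at $\theta=\kappa$ and has derivative $\Psi'(\theta)$, so it equals $\Psi(\theta)$. Subtracting the limits for $k$ and $k-1$ proves the formula. Its right side is positive for $\theta_k>\theta_*$ and negative for $\theta_k<\theta_*$, which gives the statement on the posterior.

(ii) Under (P2), $\log\hat h=O_p(n)$. In an eigenbasis of $\Sigma_0$ we have $X^\T X=E^\T E+\sum_{j\le r}\theta_je_je_j^\T$, where the $e_j$ are independent standard normal vectors in $\R^n$. Their Gram matrix is $n(I_r+o_p(1))$. Weyl's inequality gives $x_j=n\theta_j+o_p(n\log n)$ for every $j\le\bar k$, and $x_j\ge y_j\ge c_0n$ with probability tending to one. Hence $N\log(N/x_j)=O_p(n\log\log n)$. Moreover,
\[
 \sum_{k<i\le p}\log(x_j-x_i)=p\log n+O_p(n\log\log n).
\]
Here the upper bound uses $x_j=O_p(n\log n)$, and the lower bound uses $\log u\ge-1/u$ and $\mu_j=O_p(1)$. So index $j$ contributes $\frac12(n\theta_j-p\log n)+o_p(n\log n)$ to \eqref{eq:BF}, which proves the formula.

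If $\gamma>c$, the ratio $Z_k/Z_{k-1}$ tends to infinity for $k\le r$ and to zero for $k>r$. If $\gamma<c$, then $Z_r/Z_{r-1}$ tends to zero. \qed

\end{document}
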